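\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Limit laws and domains of attraction for conditional extremes via a limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalization in the conditional extreme value model is often read off the gauge function $g$ of a limit set. The result of Nolde and Wadsworth behind this practice assumes that a conditional limit exists and that $g$ is regularly varying at a point of contact with the unit square, and it does not identify the limit law. We study bivariate densities that are asymptotically a product of $e^{-g}$, a radial factor and an angular weight, with no regularity beyond continuity of $g$. We find all conditional limit laws: flat edges aside, they are the signed powers and logarithms of gamma, uniform and lognormal variables. Outside the lognormal class, a limit exists exactly when the weighted sections of the limit set converge, and regular variation becomes a conclusion. For general densities we find the exact range of the scale exponent in terms of the size of the remainder, and settle a conjecture on one-sided limits. Without a condition on the remainder, the limit set determines neither the scale nor which point of contact gives the location.
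\end{abstract}

\section{Introduction}

When one component of a random vector is large, another may grow at the same rate, more slowly, or not at all. The conditional extreme value model \citep{HT04,HR07} covers these cases by assuming that, given $X_1=t$, the variable $\{X_2-a(t)\}/b(t)$ has a limit law $K$. In applications $a(t)=\alpha t$ and $b(t)=t^\beta$, while $K$ is left unspecified because the general theory does not restrict it. A second description of extremal dependence is the limit set $G=\{g\le1\}$ onto which scaled samples converge in light-tailed margins \citep{DMR88,BN10}.

\citet{NW22} connect the two. They take $\alpha$ to be the largest root of $g(1,\alpha)=1$ and, under a condition on the remainder $-\log f-g$ of the density $f$, obtain $\beta$ from the index of regular variation of $g$ to the right of that root. They also conjecture that $K$ is one-sided if the indices on the two sides differ. These rules have since been carried to graphical models by \citet{PW26}. They leave open when a conditional limit exists, what it can be, and how much must be assumed about the remainder.

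Sufficient conditions are known in related settings. \citet{BE07} treat homothetic densities, while \citet{FS10} and \citet{BS13} treat polar representations; the last paper allows different behaviour on the two sides of the point of contact. In these polar results the level curve and the angular density are assumed to be regularly varying, and Laplace's method gives a limit of generalized gamma type. In the converse direction, \citet{BKR99} show that the natural statistic of an exponential family can only have gamma or normal limits. Our approach is modelled on theirs, but the variable that we normalize is not the natural statistic and need not be determined by it.

In this paper we first suppose that the remainder splits asymptotically into a radial and an angular part, as it does in the truncated gamma model of \citet{WC24} and \citet{LW25}. Both parts are arbitrary. We determine all possible limit laws, show that regular variation of the normalization is automatic outside one class of them, and give a necessary and sufficient geometric condition for convergence. We then drop the splitting. If the remainder oscillates by $\theta\log t$, the scale exponent lies in $[\beta-\theta,\beta]$, and this range cannot be reduced. The same analysis proves the conjecture under a sharp condition, and shows that two assertions of \citet{NW22} need further hypotheses.

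Section~\ref{sec:def} gives the definitions and recalls the earlier result. Section~\ref{sec:link} contains our results and their proofs. Examples follow in Section~\ref{sec:eg}, and Section~\ref{sec:disc} describes what remains open.

\section{Background and definitions}
\label{sec:def}

\subsection{Conditional extremes}

Let $(X_1,X_2)$ have standard exponential margins and density $f$. We write $Q_t$ for the law of $W=X_2/t$ given $X_1=t$, with density $te^tf(t,tw)$. Let $\cA$ be the group of increasing affine maps of $\R$. For $B\in\cA$, we write $BK$ for the image of a law $K$ and $Bk$ for its density, and say that $BK$ is of the \emph{type} of $K$. The norm $\|\cdot\|$ is the $L^1$ norm of densities, and laws converge in this norm unless stated otherwise.

We say that a \emph{conditional limit} $K$, with density $k$, exists if there are measurable functions $a$ and $b>0$ with
\begin{equation}\label{eq:ce}
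\|A_t^{-1}Q_t-K\|\to0,\qquad A_tz=\{a(t)+b(t)z\}/t,\qquad t\to\infty.
\end{equation}
By Scheff\'e's lemma, this follows from the pointwise convergence of densities assumed by \citet{NW22}. We use the following form of convergence of types.

\begin{lemma}\label{lem:types}
Let $\mu_j\to K$, where $K$ has a density, and let $B_j\in\cA$. If $\limsup\|B_j\mu_j-\mu_j\|<2$, then $(B_j)$ is relatively compact. If $B_j\mu_j\to K'$, then $B_j$ converges to the unique $B$ with $BK=K'$.
\end{lemma}
\begin{proof}
The map $B\mapsto BK$ is continuous, and $\|BK-K\|\to2$ as $B$ leaves compact sets. It is injective because $\cA$ has no non-trivial compact subgroup. Both claims follow, as $\|B_j\mu_j-B_jK\|\to0$.
\end{proof}

\subsection{Limit sets}

By a \emph{gauge} we mean a continuous $1$-homogeneous function $g$ on $[0,\infty)^2$ with $\min_wg(1,w)=\min_wg(w,1)=1$. The condition
\begin{equation}\label{eq:first}
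-\log f(t\bm x_t)/t\to g(\bm x),\qquad t\to\infty,\quad \bm x_t\to\bm x\in[0,\infty)^2,
\end{equation}
implies that samples of size $n$, divided by $\log n$, converge onto $G=\{g\le1\}$ \citep[Proposition~2]{NW22}. Put
\[
r(w)=g(1,w)-1,\qquad C_\ep=\{w\ge0:r(w)\le\ep\}.
\]
Thus $C_\ep/(1+\ep)$ is the section of $G$ by the line $x_1=1/(1+\ep)$, and $C_0$ is the set of roots. Condition~\eqref{eq:first} gives $-\log f(\bm x)=g(\bm x)+o(|\bm x|)$. Since $r(w)\ge w-1$, it follows that $Q_t(C_\ep)\to1$ for each $\ep>0$.

Write $\RV^\infty_\rho$ and $\RV^0_\rho$ for regular variation with index $\rho$ at infinity and at zero. Proposition~5 of \citet{NW22} assumes \eqref{eq:first}, convergence of the conditional densities, and that the support of $K$ includes $(0,\infty)$. With $\alpha=\lim a(t)/t$, it makes three assertions.
\begin{enumerate}
\item[(N1)] $\alpha\in C_0$.
\item[(N2)] Suppose that $-\log f(t\bm x_t)/t=g(\bm x_t)+v(t)$ with $v\in\RV^\infty_{-1}$ or $v(t)=o(1/t)$, and that $\{a(t)-\alpha t\}/b(t)$ is slowly varying or tends to zero. If $r(\alpha+\cdot)\in\RV^0_{1/(1-\beta)}$, then $b\in\RV_\beta^\infty$.
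\item[(N3)] $\alpha=\max C_0$.
\end{enumerate}

\subsection{Separable remainders}

Let $m$ be a finite measure with density $q$ and compact support in $[0,\infty)$, such that $V(\ep)=m(C_\ep)>0$ for all $\ep>0$. We call the remainder \emph{separable} if, for some such $m$,
\begin{equation}\label{eq:sep}
\|Q_t-\pi_t\|\to0,\qquad \pi_t(dw)=\frac{e^{-tr(w)}m(dw)}{M(t)},\qquad M(t)=\int e^{-tr}\,dm.
\end{equation}
This holds if \eqref{eq:first} does and, uniformly for $w$ in some $C_\delta$ with $\delta>0$,
\[
f(t,tw)\sim L(t)\,q(w)\,e^{-tg(1,w)};
\]
in that case $tL(t)M(t)\to1$. The expansion in (N2), with one function $v$ for all paths $\bm x_t$, is the special case of constant $q$. Karamata's Tauberian theorem \citep[Theorem~1.7.1$'$]{BGT87} states that, for $\kappa\ge0$, $V\in\RV^0_\kappa$ if and only if $M\in\RV^\infty_{-\kappa}$, and that then $M(t)\sim\Gamma(\kappa+1)V(1/t)$.

Under \eqref{eq:sep} we may replace $Q_t$ by $\pi_t$ in \eqref{eq:ce}, and $b(t)/t$ is bounded for large $t$ because $m$ has compact support. The probability $\pi_t(C_\ep)$ increases to one with $t$, and
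\begin{equation}\label{eq:mlr}
\tfrac12\|\pi_{t'}-\pi_t\|=\sup_\ep\{\pi_{t'}(C_\ep)-\pi_t(C_\ep)\},\qquad t<t'.
\end{equation}
So this distance is continuous and does not decrease when $[t,t']$ is enlarged. If $m(C_0)=0$, then $\|\pi_{t'}-\pi_t\|\to2$ as $t'\to\infty$.

\subsection{Three classes of laws}

Let $Y>0$ be a random variable and let $\gamma\ne0$. Let $\Xi\ne0$ be independent of $Y$, taking at most one positive and at most one negative value. Consider the \emph{power form} and the \emph{logarithmic form}
\begin{equation}\label{eq:forms}
Z=\Xi\,Y^\gamma,\qquad Z=\pm\log Y.
\end{equation}
A law of the type of $Z$ belongs to the \emph{gamma}, \emph{uniform} or \emph{lognormal class} according as $Y$ is gamma with unit rate, uniform on $(0,1)$, or lognormal. The exponential law is in the first two classes, and the normal law is in the first and third.

In both forms $Y=y(Z)$ for a function $y$. Replacing $Y$ by $Y/c$ corresponds to the map $T_cz=c^{-\gamma}z$ or $T_cz=z\mp\log c$. If $Y$ is gamma with shape $\kappa$, then
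\begin{equation}\label{eq:tilt}
T_cK=c^\kappa e^{-(c-1)y}K.
\end{equation}
A law in the gamma class determines $\kappa$, $y$ and $T_c$. Indeed, in the logarithmic form $\log k=\pm\kappa z-e^{\pm z}+\text{const}$ is analytic and not a polynomial. In the power form $\log k=(\kappa/\gamma-1)\log|z|-y(z)+\text{const}$ on each half-line that carries mass. The origin is then an endpoint of the support, or the only point where $\log k$ is not analytic, or the mode of a polynomial $\log k$.

\section{Linking conditional extremes to the limit set}
\label{sec:link}

\subsection{Limit laws}

If $m(C_0)>0$, so that $G$ has a flat edge carrying weight, then $\pi_t\to m(\cdot\mid C_0)$ and \eqref{eq:ce} holds with $a=0$ and $b(t)=t$. All other cases are covered by the following result.

\begin{prop}\label{prop:laws}
Suppose that \eqref{eq:sep} holds with $m(C_0)=0$, and that a conditional limit $K$ exists. Then one of the following holds, with $\gamma>0$ if $K$ has the power form.
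\begin{enumerate}[(i)]
\item $K$ is in the gamma class, and $V\in\RV^0_\kappa$, where $\kappa$ is the shape of $Y$.
\item $K$ is in the uniform class, and $V\in\RV^0_0$.
\item $K$ is in the lognormal class.
\end{enumerate}
Conversely, each of these laws is the conditional limit of a vector with standard exponential margins that satisfies \eqref{eq:first} and \eqref{eq:sep} with $m(C_0)=0$.
\end{prop}

The idea is that raising $t$ moves $\pi_t$ towards smaller sections of $G$. After normalization, this must carry $K$ to an affine image of itself, either by reweighting it or by cutting off part of its support. The next lemma describes the laws that can be reweighted in this way. When the maps $B_u$ lie in a one-parameter group, it reduces to the classical description of location families that are exponential families \citep{Ferguson62}. The work lies in excluding other curves in $\cA$.

\begin{lemma}\label{lem:exp}
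Let $K$ have a density $k$, and let $S$ be measurable and not $K$-almost surely constant. Suppose that for all $u$ in an open interval around $0$, the measure $e^{-uS}K$ is finite and proportional to $B_uK$ for some $B_u\in\cA$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $K$ is normal and $S$ is a polynomial of degree at most two.
\item $K$ is in the gamma class and $S$ is an affine function of $y$.
\item $K$ is in the lognormal class and $S$ is an affine function of $\log y$.
\end{enumerate}
In particular, the law of $S$ under $K$ has no atoms.
\end{lemma}

\begin{proof}
The map $u\mapsto k_u=B_uk$ is smooth into $L^1$, and $B_u$ is continuous by Lemma~\ref{lem:types}. No non-zero affine function times a density is constant. Hence the integrals of two suitable test functions against $BK$ form a local chart on $\cA$, and $B_u$ is smooth in $u$.

Fix $u$ and put $\tilde B_v=B_u^{-1}B_{u+v}$, so that
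\begin{equation}\label{eq:rebase}
\tilde B_vk\ \propto\ e^{-vS\circ B_u}k.
\end{equation}
Let $\xi_u(z)=\partial_v\tilde B_vz|_{v=0}$. This affine function is not identically zero, since $S$ is not constant. Differentiating $j$ times at $v=0$ shows that the distribution $\xi_u^jk^{(j)}$, plus terms of lower order with polynomial coefficients, lies in $L^1$. By induction on $j$, $k$ is smooth away from the zero $z_u\in\R\cup\{\infty\}$ of $\xi_u$.

\emph{Suppose first that $z_u$ is not constant.} Then $k$ is smooth on $\R$. Let $N$ be its zero set. For $u_1<u<u_2$, $k_u$ is proportional to a weighted geometric mean of $k_{u_1}$ and $k_{u_2}$, so $B_uN=B_{u_1}N\cup B_{u_2}N$. It follows that $B_uN=N$ for all $u$. As $\partial N$ contains no interval, each of its points is fixed by all $B_u$, which would make $z_u$ constant. Thus $k>0$.

Put $F=(\log k)'$. Taking logarithms in \eqref{eq:rebase} and differentiating twice at $v=0$ gives
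\[
\xi_u^2F'+\zeta_uF=c_u,
\]
with $\zeta_u$ affine and $c_u$ constant. Take two values of $u$, labelled $1$ and $2$, for which the $z_u$ are finite and distinct. Then
\[
(\zeta_1/\xi_1^2-\zeta_2/\xi_2^2)F=c_1/\xi_1^2-c_2/\xi_2^2.
\]
If the bracket vanished identically, a comparison of poles would give $\zeta_1=0$, $c_1=0$ and $F'=0$, which is impossible. So $F$ is rational and has no real pole. The poles of $(\log k_u)'=F-uS'$ are the images under $B_u$ of those of $F$, and they lie in a fixed finite set. By continuity they are fixed by $B_u$. Only the identity fixes a non-real point, so $F$ has no poles, and $\log k$ is a polynomial of even degree $n$.

If $n=2$ we have (i). If $n\ge4$, shift the origin so that $\log k=c(z^n+pz^{n-2}+\cdots)$, and write $B_u^{-1}z=\lambda_u(z-\mu_u)$. The coefficients of $z^n$, $z^{n-1}$ and $z^{n-2}$ in $\log k_u$ are affine in $u$. Hence $\lambda_u^n=1+e_1u$ and $\lambda_u^n\mu_u=e_2u$, and
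\[
\binom n2\frac{e_2^2u^2}{1+e_1u}+p(1+e_1u)^{1-2/n}
\]
is affine in $u$. This forces $e_2=0$: directly if $e_1=0$, and otherwise by analytic continuation to $1+e_1u\downarrow0$. Then all $B_u$ fix the origin, a contradiction.

\emph{Suppose now that $z_u$ is constant.} The $B_u$ are then translations, or scalings about a point that we take as the origin. Put $x=z$ in the first case, and $x=\log|z|$ on each half-line in the second, so that $B_u$ acts as $x\mapsto x+\mu_u$ with $\mu_0'\ne0$. On each line or half-line that carries mass, the density $h$ of $x$ is smooth. It is positive by the argument used for $N$, and
\[
\log h(x-\mu_u)=\log h(x)-uS+c(u),
\]
with the same $c(u)$ on both half-lines. With $F=(\log h)'$, differentiation at $u=0$ gives
\[
S=\mu_0'F+c'(0),\qquad (\mu_0')^2F'-\mu_0''F=c''(0).
\]
If $\mu_0''=0$, then $h$ is a multiple of a normal density with the same variance on both half-lines, which gives (i) or (iii). Otherwise $F=e_1+e_2e^{\lambda x}$, where only $e_2$ depends on the half-line. Integrability requires $e_1\lambda>0>e_2\lambda$. Then $Y=-e_2e^{\lambda x}/\lambda$ is gamma with shape $e_1/\lambda$ on each half-line, and $F=e_1-\lambda Y$. This is (ii).
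\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laws}]
The converse is proved at the end of Section~\ref{sec:general}. Put $E=\{k>0\}$; relations between sets are understood up to null sets.

\emph{Step 1: tilts and cuts.} Fix $\eta\in(0,1)$. By \eqref{eq:mlr} there are $t_j\uparrow\infty$ with $\|\pi_{t_{j+1}}-\pi_{t_j}\|=\eta$. Put
\[
\sigma_j=t_{j+1}-t_j,\qquad B_j=A_{t_j}^{-1}A_{t_{j+1}}.
\]
By Lemma~\ref{lem:types}, $(B_j)$ is relatively compact. Let $\cB$ be its set of limit points; each $B\in\cB$ has $\|BK-K\|=\eta$.

For $0<u<1$, the density of $\pi_{t_j+u\sigma_j}$ is proportional to a weighted geometric mean of those of $\pi_{t_j}$ and $\pi_{t_{j+1}}$. Such means are continuous in $L^1$ by H\"older's inequality. Lemma~\ref{lem:types} therefore gives
\begin{equation}\label{eq:geo}
k^{1-u}(Bk)^u\ \text{ is proportional to a density of the type of }K,\qquad 0<u<1,\ B\in\cB.
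\end{equation}
Call $B$ a \emph{cut} if $\log(Bk/k)$ is constant on $E\cap BE$, and a \emph{tilt} otherwise. For a tilt, Lemma~\ref{lem:exp} applies to the law with $u=1/2$ in \eqref{eq:geo} and $S=\log(k/Bk)$. In particular $\log(Bk/k)$ then has no atoms on $E\cap BE$.

\emph{Step 2: consecutive steps.} Let $k_j$ and $k_j^\pm$ be the densities of $A_{t_j}^{-1}\pi_{t_j}$ and $A_{t_j}^{-1}\pi_{t_{j\pm1}}$. Any subsequence has a further one along which
\[
B_{j-1}\to B^-,\qquad B_j\to B^+,\qquad \sigma_j/\sigma_{j-1}\to\lambda\in[0,\infty],
\]
and $k_j$, $k_j^+$, $k_j^-$ converge almost everywhere to $k$, $k^+=B^+k$ and $k^-=(B^-)^{-1}k$. On $E$ put $\ell^+=\log(k^+/k)<\infty$ and $\ell^-=\log(k/k^-)>-\infty$. Both are finite on a set of $K$-probability at least $1-\eta$. Since $\pi_t$ is an exponential family,
\[
\log(k_j^+/k_j)=(\sigma_j/\sigma_{j-1})\log(k_j/k_j^-)+\text{const}_j.
\]
Subtracting the values at a point where both limits are finite, we find three cases.
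\begin{enumerate}[(a)]
\item If $\lambda=0$, then $\ell^+$ is constant on $\{\ell^-<\infty\}$ and no smaller on the rest of $E$. So $B^+$ is a cut with $E\subset B^+E$, and hence $B^+K(E^c)=\eta/2$.
\item If $0<\lambda<\infty$, then $\ell^+$ and $\ell^-$ are finite on $E$, and $\ell^+-\lambda\ell^-$ is constant.
\item If $\lambda=\infty$, then $\ell^-$ is constant on $\{\ell^+>-\infty\}$ and no larger on the rest of $E$. So $B^-$ is a cut and $\ell^-$ is finite on $E$.
\end{enumerate}

\emph{Step 3: a dichotomy.} If $B^-K(E^c)>0$, then $\ell^-=\infty$ with positive probability, so we are in case (a). Consider the open set $U=\{B:BK(E^c)>\eta/4\}$. By compactness, for all large $j$, $B_{j-1}\in U$ implies that $B_j\in U$ and $\sigma_j<\sigma_{j-1}/2$. As $\sum\sigma_j=\infty$, we must have $B_j\notin U$ for all large $j$. Hence case (a) never occurs, and $BK\ll K$ for every $B\in\cB$. Every cut therefore satisfies
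\begin{equation}\label{eq:cut}
BK=K(\cdot\mid BE),\qquad K(BE)=1-\eta/2.
\end{equation}
If $B^-$ is a tilt, we are in case (b), so $K(B^+E)=1$. The set $U'=\{B:K(BE)>1-\eta/4\}$ is open, and its closure contains no cut. By compactness again, for all large $j$, $B_{j-1}\in U'$ implies $B_j\in U'$. Consequently, either all elements of $\cB$ are cuts, or all are tilts with $BE=E$.

\emph{Step 4: tilts.} Suppose that the second alternative holds for some $\eta$, and that $K$ is not in the lognormal class. By Lemma~\ref{lem:exp}, $K$ is in the gamma class, and we take it in the form \eqref{eq:forms}. For $B\in\cB$, Lemma~\ref{lem:exp}(ii) and \eqref{eq:tilt} show that the laws in \eqref{eq:geo} have the form $B'T_cK$ for one fixed $B'\in\cA$. They tend to $K$ and $BK$ as $u\to0$ and $u\to1$. Hence $B=T_c$ for some $c$.

The law of $\log Y$ is unimodal, so $\|T_cK-K\|$ is a strictly increasing function of $|\log c|$. Thus $\cB\subset\{T_\tau,T_{1/\tau}\}$ for some $\tau\ne1$. By \eqref{eq:mlr}, $\|\pi_{t_{j+2}}-\pi_{t_j}\|\ge\eta$, so $B_jB_{j+1}$ stays away from the identity. Therefore $B_j$ converges, to $T_\tau$ say.

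By \eqref{eq:tilt}, up to constants, $\ell^+=-(\tau-1)y$ and $\ell^-=-(1-1/\tau)y$. Hence $\sigma_j/\sigma_{j-1}\to\tau$. Since $\sum\sigma_j=\infty$, we have $\tau>1$, and so $t_{j+1}/t_j\to\tau$ and $\sigma_j/t_j\to\tau-1$. In the power form, successive ratios of the bounded sequence $b(t_j)/t_j$ tend to $\tau^{-\gamma}$, so $\gamma>0$.

As $\log(k_j^+/k_j)=-\sigma_j\,r\circ A_{t_j}+\text{const}_j$, there are constants $d_j$ such that $t_j\,r\circ A_{t_j}-d_j\to y$ in $K$-probability. So $t_jr(W)-d_j$ converges in distribution to $Y$ under $\pi_{t_j}$, and to $Y/\tau$ under $\pi_{t_{j+1}}$. Comparing with the statement for $j+1$ gives
\begin{equation}\label{eq:tel}
d_{j+1}/t_{j+1}-d_j/t_j=o(1/t_j).
\end{equation}
Also $d_j/t_j\to0$, because $r(W)\to0$ in probability. Summing \eqref{eq:tel} from $j$ to infinity yields $d_j\to0$. It follows that $M(ct_j)/M(t_j)\to c^{-\kappa}$, locally uniformly in $c\ge1$. Since $t_{j+1}/t_j$ is bounded, $M\in\RV^\infty_{-\kappa}$. This is (i).

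\emph{Step 5: cuts.} Suppose finally that, for every $\eta$, all elements of $\cB$ are cuts. By \eqref{eq:cut}, $\ell^+=-\infty$ with positive probability, so only case (c) occurs and $t_{j+1}/t_j\to\infty$. For large $t$ the interval $[t,2t]$ then lies in some $[t_j,t_{j+2}]$, and \eqref{eq:mlr} gives $\|\pi_{2t}-\pi_t\|\le2\eta$. As $\eta$ is arbitrary, $\|\pi_{2t}-\pi_t\|\to0$.

With $d(t)=\log\{M(t)/M(2t)\}$, this says that $tr(W)-d(t)\to0$ in probability, under both $\pi_t$ and $\pi_{2t}$. Hence $d(2t)=2d(t)+o(1)$ and $d(t)=o(t)$. Summing as in \eqref{eq:tel} gives $d(t)\to0$, so the monotone function $M$ is slowly varying.

To identify $K$ we use threshold stability, as in \citet{BdH74}. The set $P=\{B:BK=K(\cdot\mid BE)\}$ is a closed semigroup. Letting $\eta\to0$, we find in it elements $\exp\xi_n$ with $0\ne\xi_n\to0$ in the Lie algebra of $\cA$. Along a subsequence $\xi_n/|\xi_n|\to\xi$, and the powers of order $\lfloor s/|\xi_n|\rfloor$ show that $P$ contains $\exp(s\xi)$ for all $s\ge0$. The function $K(\exp(s\xi)E)$ is multiplicative in $s$, so it equals $e^{-\lambda s}$ with $\lambda>0$.

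After rescaling $s$, the map $\exp(s\xi)$ is translation by $s$ in the coordinate $x=\pm z$, or in $x=\pm\log|z-z_0|$ on each side of a point $z_0$. The density $h$ of $x$ satisfies $h(x+s)=e^{-\lambda s}h(x)$ for almost all $x$ with $h(x)>0$. So on each line or half-line that carries mass, $x$ is a shifted exponential variable with rate $\lambda$. Thus $K$ is in the uniform class.

If it had the power form with $\gamma<0$, then $k$ would be proportional to $|z|^{1/\gamma-1}$ in a tail. Every element of $P$ would fix the origin and have scale factor at least one. The elements of the compact set $\cB$ would have scale factor greater than one, contradicting the boundedness of $b(t_j)/t_j$. This proves (ii).
\end{proof}

\subsection{Domains of attraction}

We next characterize convergence through the weighted sections $m(\cdot\mid C_\ep)$ of the limit set. Flat edges are allowed here.

\begin{prop}\label{prop:doa}
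Suppose that \eqref{eq:sep} holds. The following are equivalent.
\begin{enumerate}[(a)]
\item A conditional limit $K$ exists and $V$ is regularly varying at zero.
\item There is a measurable family $A_t\in\cA$ such that $\nu_{t,s}=A_t^{-1}m(\cdot\mid C_{s/t})$ converges to a law $\nu_s$ as $t\to\infty$, for every $s>0$.
\end{enumerate}
The same $A_t$ serves in both, and if $\kappa$ is the index of $V$, then
\begin{equation}\label{eq:mix}
K=\frac1{\Gamma(\kappa+1)}\int_0^\infty s^\kappa e^{-s}\nu_s\,ds.
\end{equation}
If $\kappa=0$, then $b\in\RV^\infty_1$. If $\kappa>0$, then $K$ is in the gamma class with shape $\kappa$, and
\begin{equation}\label{eq:rvg}
t\,r(A_tz)\to y(z)\quad\text{in $K$-probability}.
\end{equation}
In the logarithmic form $b\in\RV_1^\infty$. In the power form $\gamma>0$, $b\in\RV^\infty_{1-\gamma}$, and we may take $a(t)=\alpha t$ for some $\alpha\in C_0$.
\end{prop}

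By Proposition~\ref{prop:laws}, the condition on $V$ in (a) is automatic outside the lognormal class. This gives the following converse to (N2), in which the hypotheses on $a$ and $g$ have become conclusions.

\begin{cor}
Suppose that \eqref{eq:sep} holds and that a conditional limit exists outside the lognormal class. Then (b) holds, and $b\in\RV_\beta^\infty$ for some $\beta\le1$. If $\beta<1$, we may take $a(t)=\alpha t$ with $g(1,\alpha)=1$. The limit is then the law of $\Xi Y^{1-\beta}$ with $Y$ gamma, and on each half-line that carries mass there is $c>0$ such that
\[
t\{g(1,\alpha+zb(t)/t)-1\}\to c|z|^{1/(1-\beta)}\quad\text{locally in measure}.
\]
\end{cor}

\begin{proof}[Proof of Proposition~\ref{prop:doa}]
Assume (b). For $s<s'$, the ratio
\[
V(s/t)/V(s'/t)=1-\tfrac12\|\nu_{t,s}-\nu_{t,s'}\|
\]
converges. Its limit is a monotone multiplicative function of $s/s'$, so it is either a power or identically zero. In the second case the $\nu_s$ would be uncountably many mutually singular laws with densities, which is impossible. Hence $V\in\RV^0_\kappa$ for some $\kappa\ge0$. Since $e^{-tr}=\int_0^\infty e^{-s}\one\{tr\le s\}\,ds$,
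\[
\frac{M(t)}{V(1/t)}\,A_t^{-1}\pi_t=\int_0^\infty e^{-s}\,\frac{V(s/t)}{V(1/t)}\,\nu_{t,s}\,ds.
\]
As $V$ is bounded and monotone, Potter's bounds \citep[Theorem~1.5.6]{BGT87} give $V(s/t)/V(1/t)\le C(1+s)^{\kappa+1}$ for all $s$ and large $t$. Dominated convergence yields (a) and \eqref{eq:mix}.

Assume (a). Let $k_t$ be the density of $A_t^{-1}\pi_t$, and put $S_t=t\,r\circ A_t$. Then
\begin{equation}\label{eq:lap}
\int e^{-uS_t}k_t=M\{(1+u)t\}/M(t)\to(1+u)^{-\kappa},\qquad u>-1.
\end{equation}
We claim that $S_t\to S$ in $K$-probability, where $S=0$ if $\kappa=0$ and $S=y$ otherwise. For $\kappa=0$ this is immediate from \eqref{eq:lap}.

Let $\kappa>0$. The bound $\pi_{2t}\le\{M(t)/M(2t)\}\pi_t$ gives $\limsup\|\pi_{2t}-\pi_t\|<2$. By Lemma~\ref{lem:types}, every sequence of values of $t$ tending to infinity has a subsequence along which $A_t^{-1}\pi_{2t}$ converges. Along it, $S_t$ converges in $K$-probability to some $S$, which is gamma with shape $\kappa$ by \eqref{eq:lap}. Scheff\'e's lemma now gives
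\begin{equation}\label{eq:ct}
A_t^{-1}\pi_{ct}\to c^\kappa e^{-(c-1)S}K,\qquad c>0.
\end{equation}
These limits are of the type of $K$, so Lemma~\ref{lem:exp} applies. Its case (iii) would make $S$ normal. In case (ii), $S=y$, because both variables are gamma with unit rate. In case (i), take $K$ standard normal. Since $S$ has essential infimum zero, $S=\lambda(z-\mu)^2$, and
\[
(1+2\lambda u)^{-1/2}\exp\{-\lambda\mu^2u/(1+2\lambda u)\}=(1+u)^{-\kappa}.
\]
This forces $\mu=0$ and $\lambda=\kappa=1/2$, so again $S=y$. As $y$ is determined by $K$, the limit does not depend on the subsequence, and the claim follows.

The density of $\nu_{t,s}$ is proportional to $e^{S_t}\one\{S_t\le s\}k_t$. This converges in $L^1$ to the non-zero function $e^S\one\{S\le s\}k$, which proves (b).

By \eqref{eq:ct} and \eqref{eq:tilt}, $A_t^{-1}A_{ct}$ converges to $T_c$, or to the identity if $\kappa=0$. This gives the stated indices of $b$, and $\gamma>0$ because $b(t)/t$ is bounded. In the power form, put $\tilde a(t)=a(t)/t$ and $\tilde b(t)=b(t)/t\in\RV^\infty_{-\gamma}$. Then $\tilde a(ct)-\tilde a(t)=o\{\tilde b(t)\}$ for each $c$. Summing along $t,2t,4t,\ldots$ shows that $\tilde a(2^jt)$ has a limit $\alpha$, which does not depend on $t$, and that $\tilde a(t)-\alpha=o\{\tilde b(t)\}$. So we may take $a(t)=\alpha t$. Finally $\pi_t$ concentrates at $\alpha$, whence $\alpha\in C_0$.
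\end{proof}

\subsection{General remainders}
\label{sec:general}

We now drop separability. Fix $\alpha\in C_0$, and measure the remainder $R(t,w)=-\log f(t,tw)-tg(1,w)$ by
\[
\theta=\lim_{\delta\downarrow0}\ \limsup_{t\to\infty}\ \frac1{\log t}\sup\big\{R(t,w)-R(t,w'):\ w,w'\ge0,\ |w-\alpha|,|w'-\alpha|\le\delta\big\}.
\]
Define the orders $\beta_\pm<1$, when they exist, by
\[
r(\alpha\pm u)=u^{1/(1-\beta_\pm)+o(1)},\qquad u\downarrow0,
\]
with $\beta_-=-\infty$ if $\alpha=0$. The next result needs only weak convergence. It has a mirror image with the two sides exchanged.

\begin{prop}\label{prop:range}
Suppose that $Q_t$ converges weakly to the point mass at $\alpha$, and that $A_t^{-1}Q_t$ converges weakly to a law without atoms. Let $\beta_+$ exist and let $\theta<\infty$.
\begin{enumerate}[(i)]
\item If $\beta_-\le\beta_+$, or if $\liminf Q_t(\alpha,\infty)>0$, then
\[
\beta_+-\theta\ \le\ \liminf_{t\to\infty}\frac{\log b(t)}{\log t}\ \le\ \limsup_{t\to\infty}\frac{\log b(t)}{\log t}\ \le\ \beta_+.
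\]
\item If $\beta_-<\beta_+-\theta$, then $Q_t(\alpha,\infty)\to1$. In particular, the limit is carried by $(0,\infty)$ when $a(t)=\alpha t$.
\end{enumerate}
\end{prop}

Thus for $\theta=0$ the scale exponent is $\max(\beta_+,\beta_-)$, and the conjecture at the end of Section~4.1 of \citet{NW22}, that $\beta_+>\beta_-$ gives a limit with positive support, is true.

\begin{proof}
Fix a small $\eta>0$, and then a small $\delta>0$. We have $\int_\alpha^{\alpha+\delta}e^{-tr}=t^{\beta_+-1+o(1)}$. Since $Q_t$ has mass at most one on $[\alpha,\alpha+\delta]$, the definition of $\theta$ bounds its density, for large $t$, by
\begin{equation}\label{eq:bound}
t^{\theta+1-\beta_++\eta}\,e^{-tr(w)},\qquad |w-\alpha|\le\delta.
\end{equation}
The mass outside this interval tends to zero. By tightness, some interval of length $Cb(t)/t$ has probability at least $1/2$. So $\liminf b(t)\,t^{\theta-\beta_++\eta}>0$, which gives the lower bound in (i).

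For $t^{\beta_+-1+\eta}\le w-\alpha\le\delta$, the quantity $tr(w)$ exceeds a positive power of $t$. By \eqref{eq:bound}, this range has vanishing probability, and the same holds on the left if $\beta_-\le\beta_+$. Under either hypothesis of (i), the event $|W-\alpha|\le t^{\beta_+-1+\eta}$ therefore has probability bounded away from zero. As the limit has no atoms, $b(t)=O(t^{\beta_++\eta})$.

For (ii), integration of \eqref{eq:bound} over $[\alpha-\delta,\alpha]$ gives the bound $t^{\theta+\beta_--\beta_++\eta+o(1)}$.
\end{proof}

These conclusions cannot be improved, even with exactly exponential margins.

\begin{prop}\label{prop:sharp}
Let $g$ be any gauge and let $\alpha\in C_0$ with $\alpha<1$. Let $b>0$ be measurable, with $b(t)=o(t)$ and $\log b(t)=o(t)$. Let $k$ be a bounded density, vanishing on $(-\infty,0)$ if $\alpha=0$.
\begin{enumerate}[(i)]
\item There is a density $f$ with standard exponential margins that satisfies \eqref{eq:first} and
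\[
b(t)e^tf\{t,\alpha t+b(t)z\}\to k(z),\qquad z\in\R.
\]
It can be taken symmetric if $g$ is.
\item Suppose also that $C_0=\{\alpha\}$, that $\beta_-\le\beta_+$, that $\log b(t)/\log t\to\beta'\le\beta_+$, and that $t\,r\{\alpha+zb(t)/t\}\to0$ whenever $k(z)>0$. Then $f$ can be chosen with $\theta=\beta_+-\beta'$.
\end{enumerate}
\end{prop}

Part (i) shows that, for roots below one, (N1) is all that \eqref{eq:first} implies. In particular (N3) fails: take a symmetric gauge with two roots, use the smaller one, and let $k$ be exponential. The argument given for (N3) presupposes that the larger root carries non-vanishing conditional probability, and it need not.

Part (ii) applies to $b(t)=t^{\beta'}$ if $\beta'<\beta_+$ and $k$ is carried by $(0,\infty)$. So every exponent below $\beta_+$ occurs, with equality in the lower bound of Proposition~\ref{prop:range}(i). It also applies to any $k$ if $\beta'<\beta_-$. Hence, for every $\theta>\beta_+-\beta_-$, the limit can lie on the negative half-line, and the conjecture fails.

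The proof uses a construction that fixes the margins.

\begin{lemma}\label{lem:build}
Let $g$ be a gauge, and let $p_t(w)$ be jointly measurable probability densities on $[0,1]$. Suppose that $\log p_t(w)=-tr(w)+o(t)$ uniformly, and that $\sup_{w\ge w_0}p_t(w)=o(t)$ for some $w_0<1$. Then there is a density $f$ with standard exponential margins that satisfies \eqref{eq:first} and $te^tf(t,tw)\sim p_t(w)$ uniformly on $[0,1]$. It can be taken symmetric if $g$ is.
\end{lemma}

\begin{proof}
Put $p_{1,t}=p_t$, and choose $p_{2,t}$ with the same properties relative to $r_2(w)=g(w,1)-1$. In the symmetric case take $p_{2,t}=p_t$. In general take $p_{2,t}\propto\exp\{-t(r_2-\delta_t)_+\}$, where $\delta_t\to0$ so slowly that $\{r_2\le\delta_t\}\cap[0,1]$ has length at least $t^{-1/2}$. For bounded $v$, define
\[
\cL_iv(y)=\int_{\max(y,t_0)}^\infty e^{y-x}x^{-1}p_{i,x}(y/x)\,v(x)\,dx,\qquad y\ge0,\quad i=1,2.
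\]
Separating the cases $y/x<w_0$ and $y/x\ge w_0$, we see that the kernel is at most $e^{-(1-w_0)x/2}+o(1)e^{y-x}$ as $x\to\infty$. So for large $t_0$ we have $\cL_i1\le1/2$, and $\cL_i1(y)\to0$ as $y\to\infty$. By contraction, the equations
\[
v_1=1-\cL_2v_2,\qquad v_2=1-\cL_1v_1
\]
have a unique bounded solution, with $1/2\le v_i\le1$ and $v_i\to1$ at infinity. Integration against $e^{-x}$ shows that, for both $i$,
\[
\int_0^{t_0}v_i(x)e^{-x}dx=1-\int_{t_0}^\infty\{v_1(x)+v_2(x)\}e^{-x}dx=:c.
\]
Set
\[
f(x,y)=\begin{cases}
v_1(x)e^{-x}x^{-1}p_{1,x}(y/x), & x\ge t_0,\ y\le x,\\
v_2(y)e^{-y}y^{-1}p_{2,y}(x/y), & y\ge t_0,\ x<y,\\
v_1(x)v_2(y)e^{-x-y}/c, & x,y<t_0.
\end{cases}
\]
The first margin is $e^{-x}\{v_1(x)+\cL_2v_2(x)\}=e^{-x}$, and likewise for the second. Finally, $-\log f$ is bounded on bounded sets and equals $g(\bm x)+o(|\bm x|)$, which gives \eqref{eq:first}.
\end{proof}

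\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We apply Lemma~\ref{lem:build} with
\begin{equation}\label{eq:pt}
p_t(w)\ \propto\ k\{t(w-\alpha)/b(t)\}\one\{w\in N_t\}+\ep_te^{-tr(w)},\qquad 0\le w\le1.
\end{equation}
For (i), take
\[
N_t=\{w:|w-\alpha|\le(b(t)/t)^{1/2}\},\qquad \ep_t=\min\{1,b(t)\}/t^2.
\]
For (ii), take
\[
N_t=C_{1/t},\qquad \ep_t=\frac1{\log t}\min\Big\{1,\ \frac{b(t)}{t\int_0^1e^{-tr}}\Big\}.
\]
In both cases the first term of \eqref{eq:pt} has mass asymptotic to $b(t)/t$, and the second has mass $o\{b(t)/t\}$. Moreover $\ep_t\to0$, $\log\ep_t=o(t)$, $\sup_{N_t}r\to0$, and $p_t$ is bounded near $w=1$. So the lemma applies, and the rescaled densities converge to $k$.

In (ii), $\ep_t=t^{\beta'-\beta_++o(1)}$. Apart from a factor depending only on $t$, the function $p_te^{tr}$ lies between $\ep_t$ and $1+e\sup k$. Hence $\theta\le\beta_+-\beta'$, and Proposition~\ref{prop:range}(i) gives equality.
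\end{proof}

\begin{proof}[Proof of the converse in Proposition~\ref{prop:laws}]
Let $m$ be the law of $1/2+\Xi h(D)$. Here $D$ is independent of $\Xi$ and takes values in a short interval $(0,x_0)$, and $h$ is increasing with $h(0+)=0$. Define $r$ by $r\{1/2+\Xi h(D)\}=D$, and extend it to a continuous function on $[0,1]$ that vanishes only at $1/2$. Let $g$ be the symmetric gauge with $g(1,w)=1+r(w)$ on $[0,1]$. Under $\pi_t$, the variables $\Xi$ and $D$ remain independent, and the density of $D$ is multiplied by a constant times $e^{-tx}$. In each of the following cases the densities converge pointwise.
\begin{itemize}
\item If $D$ has density proportional to $x^{\kappa-1}$, then $tD$ converges to a gamma variable $Y$. The choice $h(x)=x^\gamma$ gives $\Xi Y^\gamma$. The choice $h(x)=1/\log(1/x)$, with $\Xi$ constant, gives $\pm\log Y$.
\item If $D=e^{-1/U}$ with $U$ uniform, then $U\log t$ converges to a uniform variable $Y$. The choice $h(D)=U^\gamma$ gives $\Xi Y^\gamma$.
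\item If $D$ has density proportional to $e^{-1/x}$, then $t^{3/4}(D-t^{-1/2})$ converges to a normal variable with variance $1/2$. The choice $h(x)=\exp(-cx^{-1/2})$ gives $\Xi e^{cN/\sqrt8}$, with $N$ standard normal.
\end{itemize}
The remaining logarithmic forms are the exponential and normal laws, which are in the gamma class.

In every case $q(w)\le C|w-1/2|^{p-1}$ for some $p>0$, and $M(t)\ge e^{-3\sqrt t}$ for large $t$. Therefore the densities
\[
p_t\ \propto\ \{\min(q,e^{t^{2/3}})+e^{-t^{2/3}}\}e^{-tr}
\]
on $[0,1]$ satisfy $\|p_t-\pi_t\|\to0$ and the hypotheses of Lemma~\ref{lem:build}. The resulting $f$ has the required properties.
\end{proof}

\section{Examples}
\label{sec:eg}

\subsection{The Gaussian gauge}

For correlation $\rho\in(0,1)$ we have $r(w)=(w^{1/2}-\rho)^2/(1-\rho^2)$. For the Gaussian copula, $Q_t$ is asymptotically normal with mean $\rho^2$ and variance $2\rho^2(1-\rho^2)/t$. Hence \eqref{eq:sep} holds with $q$ constant near $\rho^2$, and $\kappa=\gamma=1/2$.

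The same gauge shows that (N2) fails if $v$ may depend on the path $\bm x_t$. Apply Proposition~\ref{prop:sharp}(ii) with $k$ normal and
\[
b(t)=t^{1/2}(2+\sin\log t)/\log t.
\]
Then $\ep_t$ is of order $(\log t)^{-2}$, and the symmetric density constructed there satisfies
\[
-\log f(\bm x)=g(\bm x)+\tfrac12\log|\bm x|+O(\log\log|\bm x|).
\]
So $v(t)\sim(\log t)/(2t)$ along every path with a non-zero limit, yet $b$ is not regularly varying. The exponent is still $1/2$, as Proposition~\ref{prop:range} requires.

\subsection{Inverted logistic and H\"usler--Reiss distributions}

Here $g$ is the stable tail dependence function $l$, and $C_0=\{0\}$. With subscripts denoting partial derivatives at $(1,w)$, the density of $Q_t$ is $(tl_1l_2-l_{12})e^{-tr}$. The second term has vanishing mass, since $-l_{12}$ is non-negative and integrable. So \eqref{eq:sep} holds with $q=l_1l_2=l_1r'$ on $[0,1]$, and $V(\ep)\sim\ep$. The weight $q$ vanishes at the root, except under independence, so constant weights do not cover these models. As $\kappa=1$, the variable $Y$ is exponential. The Weibull limit in the logistic case \citep{HT04} and the reversed Gumbel limit in the H\"usler--Reiss case \citep{PT16} are the two forms in \eqref{eq:forms}.

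\subsection{Logistic generalized Pareto copula}

With dependence parameter $\vartheta\in(0,1)$, the remainder is bounded and $\beta_\pm=0$ at $\alpha=1$. Proposition~\ref{prop:range} gives the exponent zero. The limit density is proportional to $e^{-z/\vartheta}(1+e^{-z/\vartheta})^{\vartheta-2}$. Its logarithm is analytic and asymptotically linear in both tails, so this law is in none of the three classes. By Proposition~\ref{prop:laws}, no separable model with the logistic gauge can reproduce it, whatever the angular weight.

\subsection{Several roots}

Suppose that \eqref{eq:sep} holds with $q$ constant near a finite set $C_0$, and that $r$ is regularly varying with positive index on each side of each root. Suppose that a single side has the largest index $\rho$, say the right side of $\alpha$, and let $tr\{\alpha+u(t)\}\to1$. Up to a set of length $o\{u(t)\}$, the section $C_{s/t}$ is the interval $(\alpha,\alpha+s^{1/\rho}u(t))$. Proposition~\ref{prop:doa} gives $a(t)=\alpha t$, $b(t)=tu(t)$ and $k(z)\propto e^{-z^\rho}$ for $z>0$, in line with the two-sided results of \citet{BS13}. The root selected is therefore the flattest one, whether or not it is the largest.

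\section{Discussion}
\label{sec:disc}

The information that a limit set carries about conditional extremes depends on the remainder. With no condition on it, the location is confined to the roots of $g(1,\alpha)=1$, and at roots below one the scale and limit law are essentially free. An oscillation of order $o(\log t)$ fixes the scale exponent, and no allowance of order $\log t$ does. A separable remainder, flat edges aside, reduces the limit law to a finite-dimensional family. The direct part of Proposition~\ref{prop:laws} and Propositions~\ref{prop:doa} and~\ref{prop:range} use only the conditional laws $Q_t$. They therefore also apply to truncated gamma models whose margins are not exactly exponential.

Some questions remain. We have not characterized the domains of attraction in the lognormal class when $V$ is not regularly varying. Proposition~\ref{prop:sharp} excludes $\alpha=1$, where the second margin constrains the limit law. Propositions~\ref{prop:laws} and~\ref{prop:doa} concern convergence in total variation, and we make no claim about limits that exist only weakly. Finally, our results are bivariate, like the one they extend. The proof that (b) implies (a) works in any dimension, but Lemma~\ref{lem:exp} uses the affine group of the line, and we do not know the joint limit laws when there are more than two variables.

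\end{document}
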